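\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thmgl}{Theorem}
\newtheorem{propgl}{Proposition}
\newtheorem{lemgl}{Lemma}
\theoremstyle{definition}
\newtheorem*{remsnn}{Remarks}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\PGL}{PGL}

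\begin{document}

\title[The Gelfand-Kirillov conjecture at a root of unity]{The Gelfand-Kirillov conjecture for quantum groups at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the simply connected quantised enveloping algebra of a complex simple Lie algebra $\g$ at a primitive $l$-th root of unity, $l$ odd. It is shown that the division ring of fractions of $U$ is a quantum Weyl field if $\g=\spl_n$, and that for every $\g$ it becomes one after a Galois extension of its centre whose group is the Weyl group. If $\g$ is not of type $A$ or $C$ and $l$ is sufficiently large, it is shown not to be a quantum Weyl field. So the Gelfand-Kirillov conjecture fails at roots of unity.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra with $N$ positive roots, and let $U=U_{\e,P}(\g)$ be the simply connected quantised enveloping algebra of De Concini, Kac and Procesi \cite{DCK,DCKP} at a primitive $l$-th root of unity $\e$. Its ring of fractions $D$ is a division algebra of degree $l^N$. Tange \cite{Ta} proved that for $\g=\spl_n$ the centre of $D$ is purely transcendental over $\C$, and proposed this as a first step towards a Gelfand-Kirillov conjecture for $U$. The subject of this article is that conjecture.

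By a \emph{quantum Weyl field} over a field $k$ we mean the division ring of fractions of a skew polynomial algebra over $k$ with generators $X_1,\ldots,X_n$ and relations $X_iX_j=q_{ij}X_jX_i$ for $i<j$. The parameters $q_{ij}\in k^\times$ are arbitrary. We study two statements.
\begin{enumerate}[1.]
\item (The Gelfand-Kirillov conjecture for $U$.) $D$ is a quantum Weyl field over a purely transcendental extension of $\C$.
\item $D$ becomes a quantum Weyl field over $\C(T)$ when the Harish-Chandra centre $\C[T]^W$ of $U$ is enlarged to $\C[T]$.
\end{enumerate}
We prove the second statement for all $\g$ (Theorem~\ref{thm.weak}) and the first for $\spl_n$ and all odd $l>1$ (Theorem~\ref{thm.sln}). The main result is Theorem~\ref{thm.main}: \emph{if $\g$ is of type $B_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$, then the first statement is false for all but finitely many $l$.} Type $C$ is not decided here, and we obtain no explicit bound for $l$.

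Gelfand and Kirillov \cite{GK} made their conjecture for enveloping algebras in characteristic $0$ and proved it for $\spl_n$. Bois \cite{Bo} obtained a version for $\gl_n$ and $\spl_n$ in positive characteristic. When $q$ is not a root of unity, the quantum conjecture was proved in type $A$ by Fauquant-Millet \cite{FM} and by Futorny and Hartwig \cite{FH}, after the cases of small rank in \cite{AD}. In the other direction, Premet \cite{Pr} disproved the original conjecture outside types $A$, $C$ and $G_2$, by reducing it to a rationality question over the Harish-Chandra centre which is answered in \cite{CKPR}.

Premet's argument uses that in characteristic $0$ the Harish-Chandra centre is the whole centre, so that isomorphisms respect it. At a root of unity this is no longer so. For example, if $D$ is a quantum Weyl field over $\C(T)^W=\C(u_1,\ldots,u_r)$, then $u_1\mapsto u_1+X_1^l$ is an automorphism of $D$. We therefore need an obstruction that depends on the $\C$-algebra $D$ alone. We construct a valuation of the centre of $D$ whose residue field must be ruled if $D$ is a quantum Weyl field. This residue field belongs to the total space of a family of rational surfaces over $T/W$, obtained from a fixed family by pulling back along $t\mapsto t^l$. We then show that for large $l$ the total space is not ruled.

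Several ideas come from elsewhere. Our coordinates are modelled on the cluster realisations of $U_q(\g)$ for generic $q$ in \cite{SS,Ip,GS}, of which Theorem~\ref{thm.weak} is an analogue. The formulas for the Weyl group are those of geometric crystals \cite{BK}, and the surfaces are blow-ups of toric surfaces as in \cite{GHK}. That a sufficiently twisted fibration should be birationally rigid goes back to Sarkisov \cite{Sa} and Pukhlikov \cite{Pu}. The use of the boundedness of Fano varieties to control Sarkisov links is taken from \cite{BCDP,BLZ}.

\section{Preliminaries}

In this section we recall the description of the centre of $U$ and derive a criterion for $D$ to be a quantum Weyl field.

\subsection{Elementary definitions}\label{ss.def}
Let $G$ be the simply connected group with Lie algebra $\g$, let $T$ be a maximal torus and let $B_\pm=TU_\pm$ be opposite Borel subgroups. We write $r$ for the rank, $P$ for the character group of $T$, $\alpha_k$ for the simple roots, $W$ for the Weyl group, $s_k$ for the simple reflections and $w_0$ for the longest element. The invariant form $(.|.)$ is normalised by $(\alpha|\alpha)=2$ for short roots. Throughout, $l>1$ is odd, and prime to $3$ in type $G_2$. The map $t\mapsto t^l$ of $T$ or $T/W$ is denoted by $[l]$.

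For a field $k\supseteq\C$, elements $a,b\in k^\times$ and a root of unity $\zeta$ of order $m$, the \emph{symbol algebra} $(a,b)_\zeta$ has generators $X,Y$ and relations $X^m=a$, $Y^m=b$, $XY=\zeta YX$. An extension of $\C$ is \emph{ruled} if it has the form $k(z)$ with $\C\subseteq k$ and $z$ transcendental over $k$.

If a quantum Weyl field is finite over its centre, then its parameters are roots of unity. The exponents of the central monomials then form a lattice $\Lambda'$ of finite index in $\Z^n$, these monomials generate the centre, and the dimension over the centre is $[\Z^n:\Lambda']$. Variables of the ground field can be counted among the generators. So the Gelfand-Kirillov conjecture for $U$ says exactly that $D$ is a quantum Weyl field over $\C$.

\subsection{The centre}
Let $Z$ be the centre of $U$, let $Z_0$ be the subalgebra generated by the $l$-th powers of the root vectors and of the $K_\lambda$, and let $Z_1$ be the Harish-Chandra centre. Denote the fields of fractions of $Z$ and $Z_1$ by $\FF$ and $\KK$. Put $G^0=U_+TU_-$, let $\tau:G^0\to T$ be the projection and put
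$$\Omega=\{(g,s)\in G^0\times T\mid s^2=\tau(g)\}.$$
The adjoint quotient of $G$ gives a map $\Omega\to T/W$. In \cite{DCKP} the opposite big cell is used; conjugation by a representative of $w_0$ passes from one to the other.

\begin{thmgl}[{\cite{DCK}, \cite[\S6]{DCKP}; see also \cite[\S1]{Ta}}]\label{thm.centre}
The algebra $U$ is a domain and a finite $Z_0$-module, and the following holds:
\begin{enumerate}[(i)]
\item $\Spec Z_0=\Omega$, $\Spec Z_1=T/W$, and $\Spec Z$ is the fibre product of $\Omega\to T/W$ and $[l]:T/W\to T/W$.
\item $[D:\FF]=l^{2N}$.
\item The isomorphism class of $U/\mathfrak mU$, for $\mathfrak m\in\Omega$, is constant on each connected component of the preimage of a conjugacy class of $G$.
\end{enumerate}
\end{thmgl}

So $\KK=\C(T)^W$. Let $\mc X=\Spec(Z\ot_{Z_1}\KK)$ be the generic fibre of $\Spec Z\to T/W$. It is an \'etale cover of degree $2^r$ of $\mc C\cap G^0$, where $\mc C$ is the conjugacy class of $t^l$ and $t$ is the generic point of $T$. This class is defined over $\KK$.

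\begin{lemgl}\label{lem.azumaya}
$U\ot_{Z_1}\KK$ is an Azumaya algebra over $\mc X$.
\end{lemgl}

\begin{proof}
Over a dense open subset $\Omega'$ of $\Omega$ all simple $U$-modules have dimension $l^N$. A general fibre of $\Omega\to T/W$ is the preimage of a conjugacy class, and by a dimension count each of its components meets $\Omega'$. By Theorem~\ref{thm.centre}(iii) all simple modules over such a fibre have dimension $l^N$. Now apply the Artin-Procesi theorem.
\end{proof}

\subsection{Extending the Harish-Chandra centre}
Let $\mc A$ be the local ring of $\C[q]$ at $q=\e$ and let $U_{\mc A}$ be the De Concini-Kac form, so that $U=U_{\mc A}/(q-\e)$. A reduced expression for $w_0$ gives an ordering $\beta_1,\ldots,\beta_N$ of the positive roots and root vectors $E_\beta,F_\beta$. Put $\Lambda=\Z^N\oplus P\oplus\Z^N$. The PBW monomials $M_\gamma=F^bK_\lambda E^a$, where $\gamma=(a,\lambda,b)$ and $a,b\ge0$, form an $\mc A$-basis of $U_{\mc A}$.

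By \cite[1.7]{DCK} there is a total group order on $\Lambda$ such that $M_\gamma M_{\gamma'}$ is a unit times $M_{\gamma+\gamma'}$ plus lower terms. (The degree used there does not involve $\lambda$; we refine it by any group order on $P$.) Up to lower terms we have $M_\gamma M_{\gamma'}=q^{\omega(\gamma,\gamma')}M_{\gamma'}M_\gamma$, where the alternating form $\omega$ on $\Lambda$ is given by the relations
\begin{gather*}
K_\lambda E_\beta=q^{(\lambda|\beta)}E_\beta K_\lambda,\qquad K_\lambda F_\beta=q^{-(\lambda|\beta)}F_\beta K_\lambda,\qquad E_\beta F_{\beta'}=F_{\beta'}E_\beta,\\
E_{\beta_k}E_{\beta_m}=q^{\pm(\beta_k|\beta_m)}E_{\beta_m}E_{\beta_k}\quad(k<m),
\end{gather*}
and the analogue of the last one for the $F_\beta$. The signs depend on conventions, but not on $k$ and $m$. The leading exponent thus defines a valuation $\nu:D^\times\to\Lambda$, for the reversed order, with residue field $\C$. The residue of a commutator $xyx^{-1}y^{-1}$ is $\e^{\omega(\nu(x),\nu(y))}$.

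\begin{lemgl}\label{lem.division}
Let $\EE$ be a compositum of $\FF$ and an algebraic closure $\ov\KK$ of $\KK$. Then $D\ot_\FF\EE$ is a division ring. If $\zeta\in\C$ is a commutator $xyx^{-1}y^{-1}$ in this ring, then $\zeta^l=1$.
\end{lemgl}

\begin{proof}
Let $\Lambda_0$ be the kernel of $\omega$ and put $\Lambda_l=\{\gamma\mid\omega(\gamma,\Lambda)\subseteq l\Z\}$.

First we show that $\nu(\FF^\times)=\Lambda_l$ and $[\Lambda:\Lambda_l]=l^{2N}$. Let $(a,\lambda,b)\in\Lambda_l$ and put $\sigma=\sum a_k\beta_k$. Pairing with the $K_\mu$ gives $\sigma\equiv\sum b_k\beta_k$ modulo $lP$. Put $\mu_k=\pm\lambda-\sigma+2\sum_{m\le k}a_m\beta_m$. For the appropriate sign, pairing with $E_{\beta_k}$ gives
$$(\beta_k|\mu_{k-1})+a_k(\beta_k|\beta_k)\equiv0\pmod l.$$
As $(\beta_k|\beta_k)$ is prime to $l$, the class of $\mu_0$ in $P/lP$ determines $a_1,a_2,\ldots$ modulo $l$, and hence $\sigma$ and $\lambda$ modulo $lP$. The same recursion for the $F_\beta$ then determines $b$ modulo $l$. So $|\Lambda_l/l\Lambda|\le l^r$. Clearly $\nu(\FF^\times)\subseteq\Lambda_l$, and elements whose values differ modulo $\nu(\FF^\times)$ are independent over $\FF$. The claim follows from
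$$l^{2N}=[D:\FF]\ge[\Lambda:\nu(\FF^\times)]\ge[\Lambda:\Lambda_l]\ge l^{2N}.$$

Next we show that $\nu(\KK^\times)\subseteq\Lambda_0$. By its construction (\cite[\S2]{DCK}, \cite[\S6]{DCKP}), $Z_1$ consists of specialisations of central elements of $U_{\mc A}$. Let $0\ne z\in Z_1$ and let $\hat z\in U_{\mc A}$ be the lift with constant PBW coefficients. Then $\hat z+(q-\e)z'$ is central for some $z'$. Let $y$ be one of $E_\beta^l$, $F_\beta^l$, $K_\lambda^l$. Since $y$ is central modulo $q-\e$, the element $[y,\hat z]=-(q-\e)[y,z']$ is divisible by $(q-\e)^2$. Its coefficient at $M_{\nu(y)+\nu(z)}$ is a unit times $q^{\omega(\nu(y),\nu(z))}-1$. This forces $\omega(\nu(y),\nu(z))=0$ for all such $y$.

Now extend $\nu$ from $\FF$ to an algebraic closure containing $\EE$. The residue field is $\C$, so every finite extension of the henselisation $\KK^h$ is generated by roots of elements of $\KK$, and an element of $\FF^h$ is an $m$-th power as soon as its value is divisible by $m$. By Kummer theory $\nu(\EE^\times)\subseteq\Lambda_l+\Q\,\nu(\KK^\times)$. As $\Lambda_0$ is saturated in $\Lambda$ and lies in $\Lambda_l$, we get $\nu(\EE^\times)\cap\Lambda=\Lambda_l$.

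Take an $\FF$-basis $(d_k)$ of $D$ whose values represent $\Lambda/\Lambda_l$. In a sum $\sum d_k\ot c_k$ with $c_k\in\EE$, the nonzero terms have distinct values $\nu(d_k)+\nu(c_k)$. So each nonzero element of $D\ot_\FF\EE$ has a unique leading term, and leading terms multiply as they do in $D$. Both assertions follow.
\end{proof}

\subsection{Tori in $\mc X$}

\begin{propgl}\label{prop.torus}
Let $\KK'$ be an algebraic extension of $\KK$, and suppose that there is a birational morphism $\TT\to\mc X_{\KK'}$ from a split $\KK'$-torus. Then
$$D\ot_\KK\KK'\cong(z_1,z_2)_{\zeta_1}\ot\cdots\ot(z_{2N-1},z_{2N})_{\zeta_N}$$
over $\KK'(\TT)$, where the $z_k$ are $\KK'^\times$-multiples of a basis of characters of $\TT$ and the $\zeta_k$ are primitive $l$-th roots of unity. In particular $D\ot_\KK\KK'$ is a quantum Weyl field over $\KK'$.
\end{propgl}

\begin{proof}
By Lemma~\ref{lem.azumaya} the class $\alpha$ of $D\ot_\KK\KK'$ lies in $\Br(\TT)$. If $\mathbb X$ is the character group of $\TT$, then the K\"unneth formula gives
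$$\Br(\TT)=\Br(\KK')\ \oplus\ \big(H^1(\KK',\Q/\Z)\ot\mathbb X\big)\ \oplus\ \big(\textstyle\bigwedge^2\mathbb X\ot\Q/\Z\big).$$
By the normal form for alternating matrices, $\mathbb X$ has a basis $z_1,\ldots,z_{2N}$ with
$$\alpha=\alpha_0+\sum_{k=1}^{2N}(\psi_k,z_k)+\sum_{k=1}^N(z_{2k-1},z_{2k})_{\zeta_k}.$$
Here $\alpha_0\in\Br(\KK')$, the $(\psi_k,z_k)$ are cyclic algebras attached to Galois characters $\psi_k$ of $\KK'$, and the $\zeta_k$ are roots of unity. Over $\ov\KK$ only the last sum remains. The corresponding tensor product is a division algebra, so it is isomorphic to the division algebra of Lemma~\ref{lem.division}. By that lemma $\zeta_k^l=1$, and comparison of degrees shows that each $\zeta_k$ has order $l$.

The residue of $\alpha$ along $z_1=0$ is a Galois character of $\KK'(z_2)$ of order $m={\rm lcm}(l,\ord\psi_1)$. Witt's index formula for a complete discretely valued field shows that $\alpha$ has index at least $m\,l^{N-1}$. So the order of $\psi_1$ divides $l$, and the same holds for every $\psi_k$. The middle sum can therefore be removed by multiplying the $z_k$ by constants, at the cost of changing $\alpha_0$. The index of $\alpha$ is then $l^N$ times that of $\alpha_0$, so $\alpha_0=0$.
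\end{proof}

\section{Quantum Weyl fields}

\subsection{The extension $\C(T)$ of $\KK$}\label{ss.chart}
Let $u_{\pm k}:\C\to U_\pm$ be the simple root homomorphisms, with the usual representatives $\dot s_k$ and $\dot w_0$. Fix a word $(i_1,\ldots,i_{2N})$ whose two halves are reduced words for $w_0$. For nonzero $a_1,\ldots,a_{2N}$ put
$$b=u_{i_1}(a_1)\cdots u_{i_N}(a_N),\qquad b'=u_{i_{N+1}}(a_{N+1})\cdots u_{i_{2N}}(a_{2N}).$$
As is well known, $b$ and $b'$ determine the $a_m$. From $u_k(a)\in U_-\alpha_k^\vee(a)\dot s_kU_-$ we get
$$b=n_0\dot w_0hn_1,\quad b'=n_2\dot w_0h'n_3,\qquad h=\prod_{m\le N}\gamma_m(a_m),\quad h'=\prod_{m>N}\gamma_m(a_m).$$
Here $n_0,\ldots,n_3\in U_-$ are regular functions of $a=(a_m)$, and each half of the list $\gamma_1,\ldots,\gamma_{2N}$ runs through the negative coroots. Let $t$ be the generic point of $T$ and put
\begin{equation}\label{eq.chart}
\chi=t^l,\qquad g=n_0^{-1}\,bb'\chi\,n_0.
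\end{equation}

\begin{thmgl}\label{thm.weak}
$D\ot_\KK\C(T)$ is a quantum Weyl field over $\C(T)$.
\end{thmgl}

\begin{proof}
The element $g$ is conjugate to $\chi$. Since $g=\dot w_0hn_1n_2\dot w_0h'n_3\chi n_0$, it lies in $G^0$ and $\tau(g)=\dot w_0h\dot w_0h'\chi$.

The map $a\mapsto g$ is injective. Indeed, $g$ determines the coset $xT$ with $g=x\chi x^{-1}$, and $xB_+=n_0^{-1}B_+$ determines $n_0$. Then $bB_-=n_0\dot w_0B_-$ determines $b$, and \eqref{eq.chart} determines $b'$. As $\dim\mc C=2N$, we have a birational morphism from a split torus to $\mc C\cap G^0$ over $\C(T)$.

The equation $s^2=\tau(g)$ expresses the $r$ variables $a_m$ with $m>N$ and $-\gamma_m$ simple as constants times monomials in $s$ and the other variables. So the pull-back of the cover $\mc X\to\mc C\cap G^0$ is again a split torus $\TT$, and Proposition~\ref{prop.torus} applies.
\end{proof}

The proof shows that $\mc X$ is geometrically irreducible, and that $a_1,\ldots,a_N$ are part of a basis of characters of $\TT$.

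\subsection{The case $\g=\spl_n$}

\begin{thmgl}\label{thm.sln}
If $\g=\spl_n$, then $D$ is a quantum Weyl field over the purely transcendental extension $\KK$ of $\C$.
\end{thmgl}

\begin{proof}
For a word $\mathbf i=(i_1,\ldots,i_m)$ let $\Xi(\mathbf i)$ be the $\KK$-variety of tuples $(g,\mc F_0,\ldots,\mc F_m)$, where $g\in\mc C$, the $\mc F_p$ are complete flags, $\mc F_{p-1}$ and $\mc F_p$ differ exactly in dimension $i_p$, and $\mc F_m=g\mc F_0$. Call $\mathbf i$ \emph{good} if $\Xi(\mathbf i)$ has a $\PGL_n$-stable open subset which is equivariantly isomorphic to the product of $\PGL_n$ and a split torus.

Braid moves and cyclic rotations of $\mathbf i$ do not change $\Xi(\mathbf i)$. If a letter of a good word is doubled, the new word is good. Indeed, an open subset of the new variety is obtained by choosing a point on a projective line with two marked points removed. This is a $\mathbb G_m$-torsor, and such torsors over a split torus are trivial. The word $(1,\ldots,n-1)$ is good, because its variety consists of the pairs of an element $g\in\mc C$ and a line spanned by a cyclic vector of $g$. This is a $\PGL_n$-torsor, and the companion matrix gives it a $\KK$-point.

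Every word containing all letters can be reduced to $(1,\ldots,n-1)$ by braid moves, rotations and replacing a double letter by a single one. To see this, suppose that we have reached $(\mathbf j,k+1,\ldots,n-1)$, where the letters of $\mathbf j$ are $1,\ldots,k$. We can turn $\mathbf j$ into a reduced word $(\mathbf j_1,k,\mathbf j_2)$ in which $k$ occurs once. Moving $\mathbf j_2$ to the end and rotating gives $(\mathbf j_2,\mathbf j_1,k,\ldots,n-1)$, and we continue with $k-1$. So the word of Subsection~\ref{ss.chart} is good.

For this word, $\Xi$ consists of the triples $(g,\mc F_0,\mc F_N)$ with $\mc F_N$ opposite to $\mc F_0$ and to $g\mc F_0$. Its fibre over the pair of flags fixed by $(B_-,B_+)$ is $\mc C\cap G^0$. This fibre meets the open subset above in a torsor, over a split torus, under the diagonal torus of $\PGL_n$. Hence $\mc C\cap G^0$ contains an open split torus $\TT_0$.

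On $\TT_0$ the map $\tau$ is a constant times a homomorphism. So the preimage of $\TT_0$ in $\mc X$ is a torsor under a split diagonalisable group. This group is connected, since $\mc X$ is geometrically irreducible. The preimage is therefore a split torus, and Proposition~\ref{prop.torus} applies with $\KK'=\KK$.
\end{proof}

\section{A residue field}

From now on $\g$ is not of type $A$ or $C$; we count $B_2$ as $C_2$. In this section we attach to $\g$ and $l$ a field $\LL_l$ of transcendence degree $r+2$, which is ruled if the conjecture holds.

\subsection{The action of $W$}
The function field of the torus $\TT$ of Subsection~\ref{ss.chart} is $\tilde\FF=\FF\ot_\KK\C(T)$. It is Galois over $\FF$ with group $W$, which fixes $g$ and $s$ and moves $t$. Put $\chi_k=\alpha_k(\chi)$.

\begin{lemgl}\label{lem.action}
Fix $k$. Let $A_m$ be the sum of the $a_p$ with $p\le m$ and $i_p=k$, and put $R_m=1+(\chi_k-1)A_m/A_{2N}$. Then $s_k$ sends $(a,t)$ to $(a',s_kt)$, where
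$$a'_m=\frac{a_m}{R_{m-1}R_m}\ \text{ if }i_m=k,\qquad a'_m=a_mR_m^{-\langle\alpha_{i_m},\alpha_k^\vee\rangle}\ \text{ if }i_m\ne k.$$
\end{lemgl}

\begin{proof}
The element $u_{-k}(c)$ commutes with $u_p(a)$ for $p\ne k$, and
$$u_{-k}(c)u_k(a)=u_k\Big(\frac a{1+ac}\Big)\,\alpha_k^\vee(1+ac)^{-1}\,u_{-k}\Big(\frac c{1+ac}\Big).$$
Take $c=(\chi_k-1)/A_{2N}$. By induction on $m$,
$$u_{-k}(c)\,u_{i_1}(a_1)\cdots u_{i_m}(a_m)=u_{i_1}(a'_1)\cdots u_{i_m}(a'_m)\,\alpha_k^\vee(R_m)^{-1}u_{-k}(c/R_m).$$
For $m=N$ this gives $n_0(a')=u_{-k}(c)n_0(a)$. For $m=2N$ we have $R_m=\chi_k$, and we find that $u_{-k}(c)$ conjugates $b(a)b'(a)\chi$ to $b(a')b'(a')s_k(\chi)$. So $(a,t)$ and $(a',s_kt)$ give the same $g$.
\end{proof}

\subsection{The valuation}
We choose two adjacent nodes $i,j$ of the Dynkin diagram. In types $D$ and $E$, $i$ is the branch node and $j$ is an adjacent end node. In the other types $i$ and $j$ are joined by the multiple bond, with $\alpha_i$ long. So $\langle\alpha_j,\alpha_i^\vee\rangle=-1$, and we put $\kappa=-\langle\alpha_i,\alpha_j^\vee\rangle\in\{1,2,3\}$.

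Removing the bond between $i$ and $j$ leaves two diagrams $I\ni i$ and $J\ni j$ of type $A$. We have $J=\{j\}$, except in type $F_4$ where $J=\{j,j'\}$. We number the nodes of $I$ consecutively by $1,\ldots,|I|$, with $i=1$ if $\kappa>1$. The word
$$(j,\,i,\,i-1,\,j,\,i)\ \text{ if }\kappa=1,\qquad(j,\,i,\,j,\,i)\ \text{ if }\kappa>1,$$
followed by each remaining node once, is reduced of length $r+2$. We choose $(i_1,\ldots,i_{2N})$ to begin with it. Let $x=-a_{m'}/a_m$, where $m<m'$ are the first two positions of the letter $i$, and define $y$ in the same way for $j$.

Let $\mathbb X$ be the character group of $\TT$. A basis of $\mathbb X\ot\Q$ is given, up to constants, by the following functions:
\begin{enumerate}[(a)]
\item the $a_m/a_p$, where $m>r+2$ and $p$ is the first position of the letter $i_m$;
\item the $r$ functions $a_p$, where $p$ is the first position of a letter;
\item $x$ and $y$.
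\end{enumerate}
Order $\mathbb X$ lexicographically with respect to this basis, so that the basis elements are positive and $x,y$ generate a convex subgroup. Let $v':\tilde\FF^\times\to\mathbb X$ be the corresponding monomial valuation, trivial on $\C(T)$. Let $v$ be its coarsening with value group $\mathbb X/\langle x,y\rangle\cong\Z^{2N-2}$. The residue field of $v$ is $\C(T)(x,y)$.

\begin{lemgl}\label{lem.residue}
The valuation $v$ is $W$-invariant. On the residue field $s_k$ sends $t$ to $s_kt$, and acts on $(x,y)$ by
\begin{equation}\label{eq.action}
\begin{aligned}
s_i&:(x,y)\mapsto\Big(\frac x{\chi_i},\ y\,\frac{\chi_i-x}{1-x}\Big),\\
s_j&:(x,y)\mapsto\Big(x\Big(\frac{\chi_j(1-y)}{\chi_j-y}\Big)^{\kappa},\ \frac y{\chi_j}\Big),\\
s_{i-1}&:(x,y)\mapsto(\chi_{i-1}x,\ y)\qquad\text{if }\kappa=1.
\end{aligned}
\end{equation}
The other simple reflections fix $x$ and $y$.
\end{lemgl}

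\begin{proof}
The $R_m$ of Lemma~\ref{lem.action} are units for $v$, and their residues are obtained by omitting all $a_p$ with $p>r+2$. So the residue of $R_m$ is $1$ before the first occurrence of $k$, and $\chi_k$ from the last occurrence among the first $r+2$ letters onwards. In between it is $(\chi_i-x)/(1-x)$ for $k=i$ and $(\chi_j-y)/(1-y)$ for $k=j$. This gives \eqref{eq.action}.

Thus $s_k$ preserves the values of the $a_m$, and the residues of its images of $x$ and $y$ are algebraically independent over $\C(T)$. These properties characterise $v$ on $\C(T)(a)$. The extension of $v$ from this field to $\tilde\FF$ is unique, because its ramification index equals the degree $2^r$.
\end{proof}

Consequently the residue field of $v$ on $\FF$ is
$$\LL_l=\C(T)(x,y)^W,$$
where $W$ acts by \eqref{eq.action} with $\chi=t^l$.

\begin{propgl}\label{prop.ruled}
If $D$ is a quantum Weyl field over $\C$, then $\LL_l$ is ruled.
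\end{propgl}

\begin{proof}
Let $X_1,\ldots,X_n$ be the generators and let $\Lambda'$ be as in Subsection~\ref{ss.def}. Then $n=2N+r$ and $\FF=\C(z_1,\ldots,z_n)$, where the $z_k$ are the monomials corresponding to a basis of $\Lambda'$.

By Proposition~\ref{prop.torus}, $D\ot_\KK\C(T)$ is a quantum Weyl field on $l$-th roots of coordinates of $\TT$. So the monomial valuation $v'$ extends to it, with values in $\frac1l\mathbb X$. The residue of the commutator of two elements is an $l$-th root of unity, which depends bimultiplicatively on their values. If $M$ is the group generated by the $v'(X_k)$, then $\Lambda'$ therefore contains the kernel of $\Z^n\to M/lM$. Since $[\Z^n:\Lambda']=l^{2N}$, the rank of $M$ is $2N$.

It follows that the $v'(z_k)$ span $\mathbb X\ot\Q$, and hence that the $v(z_k)$ generate a group of rank $2N-2$. As $n>2N-2$, we may assume that this remains true without $z_n$. By Abhyankar's inequality the residue field of $v$ on $\FF_0=\C(z_1,\ldots,z_{n-1})$ has transcendence degree at most $n-1-(2N-2)=r+1$. So $\LL_l$ is not algebraic over it.

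The ruled residue theorem \cite{Oh} says that if the residue field of a valuation on $\FF_0(z_n)$ is not algebraic over that of $\FF_0$, then it is a simple transcendental extension of a finite extension of the latter. So $\LL_l$ is ruled.
\end{proof}

\section{Failure of the conjecture}

It remains to show that $\LL_l$ is not ruled for large $l$. Lemma~\ref{lem.links} and Proposition~\ref{prop.surface} show that $\LL_l$ is the function field of a surface over $\KK$ which has a nonconstant birational invariant $\varphi(t^l)$. Lemma~\ref{lem.degree} says that such a function has large degree on moving curves. In Theorem~\ref{thm.main} we show that a ruling would produce moving curves on which it has small degree.

\subsection{Surfaces and cross-ratios}
Let $k$ be a field of characteristic $0$. A \emph{Mori fibre surface} over $k$ is a smooth projective geometrically rational surface $S$ which is either a del Pezzo surface of Picard rank one, or has Picard rank two and is equipped with a conic bundle $S\to\Gamma$. We write $\ov S$ for $S\times_k\ov k$. The \emph{splitting field} of $S$ is the smallest extension over which the Galois action on $\Pic\ov S$ is trivial.

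Assume that $K_S^2\le4$. A conic bundle on $\ov S$ has $8-K_S^2\ge4$ singular fibres, and any four of them, in any order, have a cross-ratio. Let $\Cr(S)\subset\ov k$ be the finite set of these cross-ratios. In the del Pezzo case we use all conic bundles on $\ov S$, and in the other case only the given one.

\begin{lemgl}\label{lem.links}
Let $S$ and $S'$ be birational Mori fibre surfaces over $k$, with $K_S^2\le4$. Then $K_{S'}^2\le4$, $\Cr(S')=\Cr(S)$, and the splitting fields are equal.
\end{lemgl}

\begin{proof}
By Iskovskikh's classification \cite[Theorems 2.5 and 2.6]{Is}, a birational map between such surfaces is a product of isomorphisms and links, and the links starting from a surface with $K^2\le4$ are the following.
\begin{enumerate}[(a)]
\item Birational Geiser and Bertini involutions of del Pezzo surfaces.
\item Elementary transformations of conic bundles, in smooth fibres.
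\item The blow-up of a rational point on a del Pezzo surface of degree $4$, giving a conic bundle on a cubic surface, and its inverse.
\item The exchange of two conic bundles on a del Pezzo surface of degree $1$, $2$ or $4$. In degrees $1$ and $2$ an automorphism interchanges them. In degree $4$ their fibre classes add up to $-K_S$.
\end{enumerate}
All of these preserve the splitting field and the condition $K^2\le4$. For the cross-ratios only degree $4$ needs an argument.

Write a quartic del Pezzo surface over $\ov k$ as the blow-up of five points $p_1,\ldots,p_5$ on a smooth plane conic $C$. Its conic bundles come in five pairs as in (d): the lines through $p_m$, and the conics through the other four points. For both, the cross-ratios are those of the other four points on $C$. After blowing up $p_6$, the conic bundle in (c) is the pencil of cubics through $p_1,\ldots,p_5$ that are singular at $p_6$. The curve $C$ is a section. It meets the $m$-th singular fibre in the second point of intersection of $C$ with the line $p_6p_m$. These five points are the images of the $p_m$ under an involution of $C$, so the cross-ratios are again the same.
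\end{proof}

\subsection{The surface attached to $\g$}
The formulas \eqref{eq.action} also define an action of $W$ when $\chi=t$. We denote the field of invariants by $\LL_1$.

\begin{propgl}\label{prop.surface}
$\LL_1$ is the function field of a Mori fibre surface $S$ over $\C(T)^W$ with $K_S^2\le4$ and splitting field $\C(T)$. The set $\Cr(S)\subset\C(T)$ contains a nonconstant function.
\end{propgl}

\begin{proof}
We proceed in four steps.

\noindent 1.\ \emph{A model on which $W$ acts.}
Define $\xi_1,\ldots,\xi_{|I|+1}$ by $\xi_i=1$ and $\xi_{k+1}=\chi_k\xi_k$. Put $\eta_0=1$, $\eta_1=\chi_j$ and, in type $F_4$ only, $\eta_2=\chi_j\chi_{j'}$. In $\PP^1\times\PP^1$ over $\C(T)$, with coordinates $(x,y)$, blow up the points
$$(\xi_k,0)\ \text{ for }k\le i,\qquad(\xi_k,\infty)\ \text{ for }k>i.$$
At each of $(\infty,\eta_0)$, $(0,\eta_1)$, $(0,\eta_2)$ blow up $\kappa$ times, each time at the point of the strict transform of the line $x=\infty$ or $x=0$ above it. Call the result $\Sigma$.

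The map $s_i$ consists of the elementary transformations of the ruling $x$ at $(\xi_i,0)$ and $(\xi_{i+1},\infty)$. It multiplies $y$ by $\chi_i$ on $x=0$ and by $1$ on $x=\infty$. The map $s_j$ consists of $\kappa$ elementary transformations of the ruling $y$ at each of $(\infty,\eta_0)$ and $(0,\eta_1)$. It multiplies $x$ by $1$ on $y=0$ and by $\chi_j^\kappa$ on $y=\infty$. Since $s_i\alpha_j=\alpha_j+\alpha_i$ and $s_j\alpha_i=\alpha_i+\kappa\alpha_j$, both maps take the remaining centres for $\chi$ to those for the reflected point. The other simple reflections permute the centres. So $W$ acts on $\Sigma$ by semilinear automorphisms, and $\Sigma$ descends to a surface over $\C(T)^W$ with function field $\LL_1$.

\noindent 2.\ \emph{The Picard group.}
Let $f_x,f_y$ be the fibre classes of the two rulings. Let $e_k$ and $c_{m,p}$, $1\le p\le\kappa$, be the total transforms of the exceptional curves belonging to $\xi_k$ and $\eta_m$. By Step 1, $s_k$ with $k\in I$ acts on $\Pic\Sigma$ as the reflection in
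$$\rho_k=e_k-e_{k+1}\quad(k\ne i),\qquad\rho_i=f_x-e_i-e_{i+1}.$$
The element $s_j$ acts as the product of the reflections in the $\kappa$ orthogonal classes $f_y-c_{0,p}-c_{1,\kappa+1-p}$, and $s_{j'}$ as the product of the reflections in the classes $c_{1,p}-c_{2,p}$. Let $\rho_j$ and $\rho_{j'}$ be the respective sums of these classes.

Up to changing the signs of some $\rho_k$, their intersection matrix is minus a Gram matrix of the simple coroots. On their span $V\subset\Pic\Sigma\ot\Q$, each $s_k$ is the reflection in $\rho_k$. So $V$ is the reflection representation. Its orthogonal complement has a basis consisting of the strict transforms of the four lines $x,y\in\{0,\infty\}$, which $W$ fixes, and of the $(-2)$-curves $c_{m,p}-c_{m,p+1}$, which $W$ permutes in $\kappa-1$ orbits. So the nontrivial constituents of $\Pic\Sigma\ot\Q$ have total dimension $r+(\kappa-1)|J|$.

\noindent 3.\ \emph{The minimal model.}
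By repeatedly contracting $W$-orbits of disjoint $(-1)$-curves we reach a Mori fibre surface $S$. Then $\Pic\Sigma$ is the orthogonal sum of $\Pic\ov S$ and a permutation module. A transitive permutation representation contains the trivial one once, so each contracted orbit has at most $1+r+(\kappa-1)|J|$ elements. This number is $r+1$ in types $D$ and $E$, $r+2$ in type $B$, $7$ in type $F_4$ and $5$ in type $G_2$.

If a transitive permutation representation contains $V$, then the stabiliser fixes a nonzero vector of $V$. The orbit of such a vector has at least $2r$ elements, and at least $6$ in type $G_2$. This exceeds the bound above. So $V\subseteq\Pic\ov S\ot\Q$, and $W$ acts faithfully on $\Pic\ov S$.

If $K_S^2\ge5$, then the group of isometries of $\Pic\ov S$ fixing $K_S$ has order dividing $120$. Outside type $G_2$ the order of $W$ is divisible by $16$, so $K_S^2\le4$.

In type $G_2$ we choose the contractions as follows. The strict transform $\ell$ of the curve $x=(y-\chi_j)(\chi_iy-\chi_j^{-1})/(y-1)^2$ is a $(-1)$-curve with the $W$-invariant class
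$$f_x+2f_y-e_1-e_2-c_{0,1}-c_{0,2}-c_{1,1}.$$
It meets each of the disjoint $(-2)$-curves $C=c_{0,2}-c_{0,3}$ and $C'=c_{1,1}-c_{1,2}$ once. These are fixed by $s_i$ and interchanged by $s_j$. So $C+2\ell+C'$ is a $W$-stable fibre of a ruling of $\Sigma$, and we contract only curves in fibres of this ruling. The images of $C$ and $C'$ form a $W$-stable singular fibre of the resulting conic bundle $S$. An element of order $3$ acts nontrivially on $\Pic\ov S$, so it permutes three other singular fibres. Hence $K_S^2\le4$ in this case too.

\noindent 4.\ \emph{The cross-ratios.}
Since $\g$ is not of type $A$ or $C$, there are two reflections in long roots which generate a symmetric group $\mathfrak S_3\subset W$. They are conjugate to $s_i$, so they act on $\Pic\ov S$ as reflections in classes $\rho,\rho'\in K_S^\perp$ with $\rho^2=\rho'^2=-2$ and $\rho\cdot\rho'=\pm1$. We claim that one of the conic bundles defining $\Cr(S)$ is $\mathfrak S_3$-stable and has four singular fibres of which $\mathfrak S_3$ permutes three naturally and fixes the fourth.

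If $S$ is a conic bundle, then $\rho$ and $\rho'$ are orthogonal to the fibre class. So each is a difference of components of two singular fibres, and its reflection transposes these fibres and fixes the others. The two pairs have one fibre in common, which gives the claim. If $S$ is a del Pezzo surface, its root system is $D_5$, $E_6$, $E_7$ or $E_8$, in which all subsystems $A_2$ are conjugate. So $\ov S$ is the blow-up of $\PP^2$ in points $p_1,\ldots,p_5,\ldots$, in such a way that $\mathfrak S_3$ acts by permuting the first three exceptional classes. The pencil of lines through $p_5$ is as required.

Let $\lambda\in\C(T)$ be the cross-ratio of the four fibres. Then $1/\lambda$ and $1-\lambda$ are $W$-conjugates of $\lambda$. They cannot both equal $\lambda$, so $\lambda$ is not constant.
\end{proof}

We fix such a surface $S$, and a nonconstant elementary symmetric function $\varphi\in\C(T)^W$ of the elements of $\Cr(S)$. Neither depends on $l$. Let $S_l$ be the pull-back of $S$ along $[l]$. It is a surface over $\KK$ with function field $\LL_l$. The Galois group still acts on its Picard group through all of $W$. So $S_l$ is a Mori fibre surface with splitting field $\C(T)$, and
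$$\Cr(S_l)=\{\lambda(t^l)\mid\lambda\in\Cr(S)\}.$$

\subsection{An estimate for degrees}\label{ss.degree}
Let $t_1,\ldots,t_r$ be a basis of characters of $T$ and put $\theta=\dlog t_1\wedge\cdots\wedge\dlog t_r$. Let $Y$ be a normal projective complex variety with $\C(T)\subseteq\C(Y)$, and let $E$ be a prime divisor of $Y$. We call $E$ \emph{horizontal} if $\ord_E$ is trivial on $\C(T)$, and then we put $A(E)=0$. Otherwise $\ord_E$ restricts to $mw$, for a normalised divisorial valuation $w$ of $\C(T)$, and we put
$$A(E)=m(1+\ord_w\theta).$$
This is the log discrepancy of $mw$ for any smooth toric compactification of $T$ with its boundary, so it is a nonnegative integer. We call $E$ a \emph{boundary divisor} if some $\ord_Et_k$ is nonzero. If $E$ is neither horizontal nor a boundary divisor, then $A(E)$ is at least the codimension of the centre of $w$ in $T$. Since $[l]^*\theta=l^r\theta$, the number $A(E)$ does not change when $Y\dashrightarrow T$ is composed with $[l]$.

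Let $C$ be a complete curve, possibly reducible, in the smooth locus of $Y$. For $f\in\C(Y)^\times$ let $\deg f$ be the intersection number of $C$ with the divisor of poles of $f$, or equivalently with its divisor of zeros. Put
$$d=\sum_E\sum_k|\ord_Et_k|\,(E\cdot C),\qquad\delta=\sum_E\max(A(E)-1,0)\,(E\cdot C).$$
The second sum is finite, because the pull-back of $\theta$ vanishes along $E$ if $A(E)\ge2$. For given $Y$ and $l$, only finitely many prime divisors play a part below. We always assume that no component of $C$ lies in one of them, so that the numbers $E\cdot C$ that occur are nonnegative.

\begin{lemgl}\label{lem.degree}
There is a constant $c$, independent of $Y$, $C$ and $l$, such that
$$l\,d\le c\,\big(\deg\varphi(t^l)+d+\delta\big).$$
\end{lemgl}

\begin{proof}
Write $\varphi=f/f'$ with coprime Laurent polynomials. A nonconstant invariant is not a monomial, so after inverting $\varphi$ if necessary we may assume that $f$ is not a monomial. The divisor of $f$ in $T$ is $W$-stable, so the Newton polytope $\Pi$ of $f$ is $W$-stable up to translation. Since $W$ is irreducible on $P\ot\mathbb R$, the polytope $\Pi$ has an interior point.

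Let $\ov T$ be a smooth projective toric variety whose fan refines the normal fan of $\Pi$, with boundary $\partial$. The closure $H$ of the divisor of $f$ contains no torus orbit. So $(\ov T,\partial+H/c_1)$ is log canonical for some $c_1>0$. The multiplicity of $E$ in the pull-back of $H$ under $t^l:Y\dashrightarrow\ov T$ is
$$m_E=\ord_Ef(t^l)-l\min_{\mu\in\Pi}\ord_Et^\mu,$$
and it satisfies $0\le m_E\le c_1A(E)$. Principal divisors have degree zero on $C$, so
$$\sum_Em_E\,(E\cdot C)=l\sum_E\max_{\mu\in\Pi}(-\ord_Et^\mu)\,(E\cdot C).$$
For the same reason the right side is unchanged if $\Pi$ is translated by a real vector. Moving an interior point to the origin, we see that it is at least $ld/c_2$, where $c_2>0$ depends only on $\Pi$.

A divisor with $m_E>0$ is not horizontal. The boundary divisors satisfy $\sum E\cdot C\le d$, so they contribute at most $c_1(d+\delta)$ to the left side. Consider the other divisors and their centres in $T$ under $t^l$. If the centre has codimension at least two, then $A(E)\le2(A(E)-1)$, so these divisors contribute at most $2c_1\delta$. If the centre is a component of $H$, then $m_E=\ord_E\varphi(t^l)$, so these contribute at most $\deg\varphi(t^l)$.
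\end{proof}

\subsection{The theorem}
A \emph{contraction} is a surjective morphism of normal projective varieties with connected fibres. A \emph{Mori fibre space} is a contraction $X\to Y$ of relative Picard rank one with $\dim Y<\dim X$, where $X$ is $\Q$-factorial and terminal and $-K_X$ is relatively ample. A variety is \emph{weak Fano} if its anticanonical divisor is nef and big. We use two results on complex varieties.

\begin{enumerate}[(A)]
\item (The Sarkisov program \cite{HM}, in the form of \cite[\S3 and Theorem 4.28]{BLZ}.) Two Mori fibre spaces with the same function field are joined by a finite chain of Mori fibre spaces with this function field, such that consecutive members $X\to Y$ and $X'\to Y'$ have the following property. There are contractions $Y\to R\leftarrow Y'$, compatible with $\C(X)=\C(X')$, and if $\dim Y>\dim R$, then a general fibre of $X\to R$ is isomorphic in codimension one to a terminal weak Fano variety.
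\item Fix $n$. The contractions $X\to\Phi$, where $X$ is terminal of dimension at most $n$ and is isomorphic in codimension one to a terminal weak Fano variety, form a bounded family. That is, they are fibres of finitely many families of morphisms over bases of finite type.
\end{enumerate}

Statement (B) combines Birkar's theorem \cite[Theorem 1.1]{Bi} that terminal weak Fano varieties of given dimension are bounded with \cite[Propositions 2.8 and 2.9]{HX}; see also \cite{CLZ}. By \cite{HX}, after stratifying the base and making finite base changes, the Mori chamber decomposition of the movable cone of a fibre is that of the total space. A contraction of a small modification of a fibre belongs to a face of a chamber. As in the proof of \cite[Proposition 2.9]{HX}, it is the restriction of the contraction which this face defines for the total space, and there are finitely many faces.

\begin{thmgl}\label{thm.main}
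Let $\g$ be a simple Lie algebra which is not of type $A$ or $C$. There is an integer $l_0$, depending only on $\g$, such that for $l\ge l_0$ the division ring of fractions of $U_{\e,P}(\g)$ is not isomorphic, as a $\C$-algebra, to a quantum Weyl field over a purely transcendental extension of $\C$.
\end{thmgl}

\begin{proof}
By Proposition~\ref{prop.ruled} it suffices to assume that $\LL_l$ is ruled and to bound $l$. The letter $c$ stands for various constants that depend only on $\g$. There are six steps.

\noindent 1.\ \emph{A link that does not preserve $\KK$.}

Call a Mori fibre space $X\to Y$ with $\C(X)=\LL_l$ \emph{vertical} if $\KK\subseteq\C(Y)$. The minimal model program over a projective model of $T/W$ produces a vertical one \cite{BCHM}. By assumption there is also one of the form $Y_1\times\PP^1\to Y_1$ with $Y_1$ smooth. It is not vertical: otherwise $S_l$ would be birational over $\KK$ to the product of a curve and $\PP^1$, which has $K^2=8$, contrary to Lemma~\ref{lem.links}.

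So in a chain as in (A) some vertical $X\to Y$ is followed by a space $X'\to Y'$ which is not vertical. Since $\C(R)\subseteq\C(Y')$, we have $\KK\not\subseteq\C(R)$. As $\C(R)$ is algebraically closed in $\C(Y)$, a general fibre $\Phi$ of $Y\to R$ has positive dimension, and some function in $\KK$ is nonconstant on it. By (A) and (B), the restriction $X_\Phi\to\Phi$ lies in a bounded family that depends only on $r$. The dimension of $Y$ is $r$ or $r+1$. Accordingly, the general fibre of $X\to Y$ is a smooth del Pezzo surface or a conic.

\noindent 2.\ \emph{A curve in $Y$.}

Polarise the bounded family once and for all, and let $C_0\subseteq\Phi$ be a general complete intersection curve. Since $\Phi$ and $C_0$ are general, $C_0$ avoids any prescribed subset of codimension two of $Y$ and meets finitely many prescribed divisors transversally. Boundedness gives the following.
\begin{enumerate}[(a)]
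\item $K_Y\cdot C_0=K_\Phi\cdot C_0\le c$.
\item There are at most $c$ points of $C_0$ over which $X\to Y$ is not smooth.
\item If the general fibre is a del Pezzo surface of degree at most $4$, then the elementary symmetric functions of its cross-ratios have degree at most $c$ on $C_0$.
\end{enumerate}
In (c) we list one cross-ratio for each conic bundle and each ordered quadruple of singular fibres. The symmetric functions of this list are regular on the base of any smooth family of such surfaces. So on $\Phi$ they are restrictions of finitely many rational functions on the bounded family.

\noindent 3.\ \emph{Passing to $\C(T)$.}

Let $\tilde Y$ be the normalisation of $Y$ in the field $\C(Y)\ot_\KK\C(T)$, and let $C\subset\tilde Y$ be the preimage of $C_0$. We use the notation of Subsection~\ref{ss.degree} for $\tilde Y$ and $C$. Since some function in $\KK$ is nonconstant on $C_0$, we have $d\ge1$.

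Let $E$ be a ramified prime divisor of $\tilde Y\to Y$, and let $w\ne1$ lie in its inertia group. Choose $k$ with $w(t_k)\ne t_k$. Then $E$ is a boundary divisor or a zero of $w(t_k)/t_k-1$, and this function has degree at most $cd$. The ramification formula and (a) now give
\begin{equation}\label{eq.canonical}
K_{\tilde Y}\cdot C\le cd.
\end{equation}
In the next two steps we show that
\begin{equation}\label{eq.small}
\delta\le cd\qquad\text{and}\qquad\deg\lambda\le cd\ \text{ for all }\lambda\in\Cr(S_l).
\end{equation}

\noindent 4.\ \emph{The case $\dim Y=r$.}

Here $\C(Y)=\KK$ and $\C(\tilde Y)=\C(T)$. The divisor of $\theta$ is $\sum(A(E)-1)E$, and only boundary divisors have $A(E)=0$. So $\delta\le K_{\tilde Y}\cdot C+d\le cd$.

The generic fibre of $X\to Y$ is a del Pezzo surface of Picard rank one, birational to $S_l$. By Lemma~\ref{lem.links} its degree is at most $4$ and its cross-ratios are the elements of $\Cr(S_l)$. By (c) they are roots of a monic polynomial whose coefficients have degree at most $c$ on $C$. Along each divisor the pole order of a root is at most the largest pole order of a coefficient. This gives \eqref{eq.small}.

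\noindent 5.\ \emph{The case $\dim Y=r+1$.}

Now $\C(Y)$ is the function field of a smooth projective curve $\Gamma$ over $\KK$. The generic fibre of $X\to Y$ is a conic, and its relatively minimal model $S'\to\Gamma$ is a Mori fibre surface birational to $S_l$. The singular fibres of $S'$ lie over the points where the Brauer class of the conic ramifies. Let $\lambda\in\Cr(S_l)$. By Lemma~\ref{lem.links} we can write $\C(\tilde Y)=\C(T)(z)$, in such a way that $z=0,1,\infty,\lambda$ are among these points. Consider the bicanonical form
$$\Theta=\frac{(\theta\wedge dz)^{\ot2}}{z(z-1)(z-\lambda)}.$$

Along a horizontal divisor $E$ its order is $0$, unless $E$ is one of the four points, in which case it is $-1$. In that case the Brauer class ramifies along the image of $E$ in $Y$, so $X\to Y$ is not smooth over any point of this image. By (b), the horizontal divisors contribute at least $-c$ to ${\rm div}(\Theta)\cdot C$.

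Let $E$ be a divisor that is not horizontal, and let $w$ be the corresponding valuation of $\C(T)$, with uniformiser $\pi$. Up to a unit, $\theta$ is $\pi^{1+\ord_w\theta}$ times a wedge product of logarithmic differentials. A wedge product of logarithmic differentials has at most a simple pole along $E$. Hence $\ord_E(\theta\wedge\dlog f)\ge A(E)-1$ for every $f\in\C(\tilde Y)^\times$. We have
\begin{align*}
-\Theta&=\Big(\theta\wedge\dlog\frac z{z-1}\Big)\ot\big(\theta\wedge\dlog(z-\lambda)\big),\\
-\lambda\Theta&=\Big(\theta\wedge\dlog\frac z{z-\lambda}\Big)\ot\big(\theta\wedge\dlog(z-1)\big),
\end{align*}
and therefore
$$\ord_E\Theta\ge2A(E)-2+\max(0,-\ord_E\lambda).$$
Among these divisors only boundary divisors have $A(E)=0$. Summing over all $E$ gives
$$2K_{\tilde Y}\cdot C\ge-c+2\delta-2d+\deg\lambda.$$
Together with \eqref{eq.canonical} this proves \eqref{eq.small}.

\noindent 6.\ \emph{The bound for $l$.}

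The function $\varphi(t^l)$ is an elementary symmetric function of the elements of $\Cr(S_l)$. So $\deg\varphi(t^l)\le cd$ by \eqref{eq.small}. Lemma~\ref{lem.degree} now gives $ld\le cd$. Since $d\ge1$, we conclude that $l\le c$.
\end{proof}

\begin{remsnn}\ \\
1.\ A root of unity quantum cluster algebra has the same division ring of fractions as a quantum torus. So in the situation of Theorem~\ref{thm.main}, neither $U$ nor any of its localisations is such an algebra.\\
2.\ Take $l\ge l_0$ prime to $|W|$. Theorems~\ref{thm.weak} and~\ref{thm.main} then give a division algebra which is not a quantum Weyl field, but becomes one after an extension of its centre of degree prime to its own degree.\\
3.\ Proposition~\ref{prop.surface} needs two long roots that generate a subsystem $A_2$, and there are none in type $C$. The conjecture for $\mathfrak{sp}_{2n}$, and for $l<l_0$ in the types of Theorem~\ref{thm.main}, is not settled by our arguments.
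\end{remsnn}

\end{document}
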